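# Delocalization and self-similar pulses in the Fermi-Pasta-Ulam lattice with long-range interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the long-time dynamics of the $\alpha$-Fermi-Pasta-Ulam lattice whose harmonic and cubic couplings decay as a power law with exponent $s$. For every $1<s<3$, and without passing to a continuum model, we prove that all small localized initial conditions generate global solutions that delocalize. Velocities and strains decay as $t^{-1/2}$, and each Fourier mode becomes free up to an explicit logarithmic phase. On the scale $t^{2/(s-1)}$ the displacement converges to a universal self-similar pulse multiplied by the total momentum. This convergence holds in the sense of distributions for all $s$, and uniformly for $7/3<s<3$.

## I. Introduction

The Fermi-Pasta-Ulam (FPU) chain [1] was devised to test whether a weak nonlinearity drives a lattice to equilibrium. Its failure to relax led to the discovery of solitons [2]. On the infinite nearest-neighbour chain with a cubic potential, the $\alpha$-FPU model, solitary waves exist at arbitrarily small amplitude [3], so weak excitations need not spread.

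Long-range interactions often change such conclusions [4]. Chendjou, Nguenang, Trombettoni, Dauxois, Khomeriki and Ruffo [5] considered the $\alpha$-FPU model with couplings of power-law exponent $1<s<3$, through an effective Fractional Boussinesq Equation (FBE) [6]. They proposed a family of delocalizing fields that depend on $|x|^{s-1}-vt$, with the shape of a pulse for $s<2$ and of an anti-pulse for $s>2$. They suggested that delocalization may be general, and left the comparison with the lattice open. Their reduction rests on a fractional chain rule which they verify for powers and which fails for general functions [7]. We use neither this rule nor the FBE.

The closest rigorous results concern other models. Decay of small solutions is known for short-range lattices with nonlinearities of high order [8] and for long-range discrete Schrödinger equations [9]. Solitary waves have been constructed in other infinite-range chains [10], and a fractional wave equation has been derived from stochastic harmonic chains [11]. Global existence and blow-up for the nearest-neighbour $\alpha$-model are treated in [12]. In the continuum, scattering with a logarithmic phase is known for cubic fractional equations [13] and for gravity water waves [14], where the nonlinearity is quadratic but a scaling symmetry is available. The present lattice has a quadratic force, an infinite sound speed and no scaling symmetry. We know of no earlier decay result for it.

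Here we determine the long-time behaviour of the lattice itself for *all* small localized data and *all* $1<s<3$, including the value $s=2$ excluded in [5]. We obtain *i)* global existence and decay rates; *ii)* the asymptotics of each Fourier mode; *iii)* the pulse that emerges at large scales.

The proof builds on normal forms [15], space-time resonances [16], and the scheme of Hayashi and Naumkin and of Kato and Pusateri for logarithmic phases [17]. The quadratic interactions with very long waves have small divisors, and we do not remove them. We integrate them in time in the manner of Young, an idea brought to dispersive equations by Gubinelli and coworkers [18].

Section II presents the model and states the result. Section III contains the multilinear estimates, and Section IV the normal form. The solutions are analysed in Section V, and Section VI concludes.

## II. The FPU model with long-range interactions and its dispersion relation

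With unit mass, spacing and harmonic constant, the Hamiltonian of [5] is

$$\mathcal H=\sum_n\frac{\dot u_n^2}2+\frac12\sum_{j<n}\frac{(u_n-u_j)^2}{(n-j)^s}+\frac\gamma3\sum_{j<n}\frac{(u_n-u_j)^3}{(n-j)^s}.\tag{1}$$

Put $a=(s-1)/2\in(0,1)$ and $\hat u(k)=\sum_nu_ne^{-ikn}$. For a lattice wave number, $|k|$ denotes the distance to $2\pi\mathbb Z$. The equations of motion are

$$\partial_t^2\hat u+\omega^2\hat u=\hat{\mathcal N},\qquad \mathcal N_n=\gamma\sum_{\ell\ge1}\frac{(u_{n+\ell}-u_n)^2-(u_n-u_{n-\ell})^2}{\ell^s}.\tag{2}$$

Expanding the squares gives $\hat{\mathcal N}(k)=\frac{i\gamma}{2\pi}\int\Theta(k_1,k-k_1)\hat u(k_1)\hat u(k-k_1)\,dk_1$, where

$$\omega^2=2\sum_{\ell\ge1}\frac{1-\cos\ell k}{\ell^s},\qquad \varrho=2\sum_{\ell\ge1}\frac{\sin\ell k}{\ell^s},\qquad\Theta(k_1,k_2)=\varrho(k_1+k_2)-\varrho(k_1)-\varrho(k_2).$$

We describe the solution by its *profile*, which is constant in time when $\gamma=0$:

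$$f(t,k)=\tfrac12e^{it\omega}\left(\omega^{1/2}\hat u+i\omega^{-1/2}\partial_t\hat u\right).\tag{3}$$

Let $P=\sum_n\dot u_n(0)$ be the total momentum and $c_s^2=\pi/[\Gamma(s)\sin\pi a]$. Define the pulse $G$ on $\mathbb R$ and the phase coefficient $\Omega$ by

$$\hat G(\xi)=\frac{\sin(c_s|\xi|^a)}{c_s|\xi|^a},\qquad\Omega(k)=\frac{\gamma^2\,\Theta(k,k)^2}{2\pi\,\omega(k)^2|\omega''(k)|\,[4\omega(k)^2-\omega(2k)^2]}.\tag{4}$$

**Theorem.** *Let $1<s<3$, $\gamma\in\mathbb R$ and $r>1/2$. There are $\varepsilon_0,\beta,C>0$ such that, if*

$$\varepsilon^2:=\sum_n(1+|n|)^{2r}\left(u_n(0)^2+\dot u_n(0)^2\right)\le\varepsilon_0^2,$$

*then the solution of (2) is global and has the following properties for $t\ge1$.*

*i) Delocalization:*

$$\sup_n\left(|\dot u_n|+|u_{n+1}-u_n|\right)\le C\varepsilon t^{-1/2},\qquad\sup_n|u_n|\le C\varepsilon\,t^{-\min\left(\frac12,\frac{3-s}{s-1}\right)}.\tag{5}$$

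*At $s=7/3$ the last rate is replaced by any fixed rate below $1/2$, on which the constants then depend.*

*ii) Modified scattering: there is a function $F$, with $|F(k)-f(0,k)|\le C\varepsilon^2|k|^{a/2-1+\beta}$, such that*

$$\left|f(t,k)-F(k)\,e^{-i\Omega(k)|F(k)|^2\log t}\right|\le C\varepsilon\,t^{-\beta}|k|^{a/2-1+\beta}.\tag{6}$$

*iii) Self-similar pulse: for all real $\xi$,*

$$\left|t^{-1}\hat u(t,\xi t^{-1/a})-P\hat G(\xi)\right|\le C\varepsilon\,t^{-\beta}(1+\xi^2).\tag{7}$$

*If $7/3<s<3$, then $G$ is bounded and continuous, and*

$$\sup_n\left|t^{1/a-1}u_n(t)-P\,G(nt^{-1/a})\right|\le C\varepsilon\,t^{-\beta}.\tag{8}$$

We begin the proof with the dispersion relation. We write $A\lesssim B$ for an inequality up to a constant, and $A\sim B$ if it holds in both directions.

For $s\ne2$, the sum $\sum\ell^{-s}e^{i\ell k}$ equals $\Gamma(1-s)(-ik)^{s-1}$ plus a function analytic near $0$ [19]. For $s=2$ one has $\omega^2=\pi|k|-|k|^2/2$ and $\varrho'=-2\log|2\sin(k/2)|$. Hence $\omega\sim|k|^a$, $|\omega'|\sim|k|^{a-1}$ for small $|k|$, and

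$$\left|\omega-c_s|k|^a\right|\lesssim|k|^{2-a},\qquad|\omega^{(j)}|\lesssim|k|^{a-j}\ \ (j\ge0),\qquad|\varrho^{(j)}|\lesssim|k|^{2a-j}\ \ (j\ge2).\tag{9}$$

Moreover, $\omega$ is strictly concave on the whole interval $(0,2\pi)$:

$$-\omega''(k)\sim|k|^{a-2}.\tag{10}$$

Near $0$ this follows from the expansion, so only the sign has to be checked. Let $W=\omega^2$, so that $4\omega^3\omega''=2WW''-W'^2$, and let $\mathcal P_y(k)=\sinh y/(\cosh y-\cos k)$.

For $s<2$, the formula $\Gamma(s-2)\ell^{2-s}=\int_0^\infty(e^{-\ell y}-1)y^{s-3}dy$ gives $W''=\Gamma(s-2)^{-1}\int_0^\infty\mathcal P_y\,y^{s-3}dy<0$. For $s=2$, $W''=-1$. For $s>2$, Euler's integral gives $W''=\Gamma(s-2)^{-1}\int_0^\infty(\mathcal P_y-1)y^{s-3}dy$, so $W'''<0$ on $(0,\pi)$. In this case $2WW''-W'^2$ vanishes at $0^+$ and has derivative $2WW'''<0$. This proves (10).

For $0<x\le y\le\pi$, concavity gives $\omega(y-x)\le\omega(y)$ and $\omega(x)+\omega(y)-\omega(x+y)\ge2\omega(x)-\omega(2x)\gtrsim x^a$. Therefore

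$$\omega(k_1)+\omega(k_2)-\omega(k_1+k_2)\gtrsim\min(|k_1|,|k_2|)^a,\qquad j\omega(k)-\omega(jk)\gtrsim|k|^a\quad(j\ge2).\tag{11}$$

In particular $|\omega(k)-\omega(k')|\lesssim|k-k'|^a$.

Finally, set $f^+=f$ and $f^-(k)=\overline{f(-k)}$, so that $\hat u=\omega^{-1/2}\sum_\pm e^{\mp it\omega}f^\pm$. Equation (2) becomes $\partial_tf=Q(f,f)$, where $k_0=k_1+k_2$ and

$$Q(f_1,f_2)(k_0)=\sum_{\iota_1,\iota_2=\pm}\int e^{it[\omega(k_0)-\iota_1\omega(k_1)-\iota_2\omega(k_2)]}\,q\,f_1^{\iota_1}(k_1)f_2^{\iota_2}(k_2)\,dk_1,\quad q=\frac{-\gamma\,\Theta(k_1,k_2)}{4\pi\sqrt{\omega(k_0)\omega(k_1)\omega(k_2)}}.\tag{12}$$

The symbol $q$ is real and odd. The equation for $f^-$ thus has symbol $-q$, and $-\omega(k_0)$ in its phase.

## III. The multilinear estimates

Fix $0<\kappa<\nu<\min(a,1-a)$, with $\kappa$ as close to the upper bound as Section V requires. Put $2c=\min(\nu-\kappa,\kappa/2)$ and $b=\frac12+\delta$, where $0<\delta\le\min(c,r-\frac12)$ is small. Exponents denoted $c,c',C$ never depend on $\delta$. The number $\varepsilon_0$ is chosen last. Time is divided into the intervals $J_T=\{T\le1+t\le2T\}$, $T=1,2,4,\dots$

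### Norms and linear decay

Cover $(0,2\pi)$, with bounded overlap, by intervals $I$ whose lengths are comparable to their distances $\lambda_I$ from the endpoints. Let $\varphi_I$ be an adapted smooth partition of unity, and define the rescaled pieces $\tilde f_I(y)=\lambda_I^{1-a/2-\kappa}(\varphi_If)(\lambda_Iy)$. We use

$$\|f\|_X=\sup_I\|\tilde f_I\|_{H^b},\qquad\|f\|_Y=\sup_k|k|^{1-a/2-\kappa}|f(k)|,\qquad\|f\|_Z=\|f\|_Y+T^{-\delta/4}\|f\|_X.$$

Slightly wider cutoffs give equivalent norms. We have $\|f\|_Z\lesssim\|f\|_X$, and $\|f(0)\|_X\lesssim\varepsilon$ because $\kappa<1-a$.

For $R\ge1$, let $w^R$ be the mollification of $w$ at scale $1/R$ by a kernel of small support. For $R<1$, let $w^R=0$. With $\mathcal K(R,w)=\inf_{w=w_0+w_1}(\|w_0\|_2+R^{-1}\|w_1\|_{H^1})$, one has the standard relations [20]

$$\|w-w^R\|_2+R^{-1}\|w^R\|_{H^1}\lesssim\mathcal K(R,w),\qquad\|w\|_{H^b}^2\sim\int_0^\infty R^{2b}\mathcal K(R,w)^2\,\frac{dR}R.\tag{13}$$

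Suppose that $|\psi''|\sim1$ on an interval of bounded length containing a fixed neighbourhood of the support of $w$. Then for $\tau\ge1$,

$$\Big|\int e^{i\tau\psi}w\,dy\Big|\lesssim\tau^{-1/2}\left(\|w\|_\infty+\tau^{-\delta/4}\|w\|_{H^b}\right).\tag{14}$$

To see this, take $R=\tau^{1/4}$. The Fourier transform of $w-w^R$ has $L^1$ norm $\lesssim R^{-\delta}\|w\|_{H^b}$, and van der Corput's lemma applies to each of its plane waves. The same lemma handles the constant $w^R(y_0)$, where $y_0$ minimizes $|\psi'|$. For $w^R-w^R(y_0)$ we use $|\psi'|\gtrsim|y-y_0|$ and integrate by parts on $|y-y_0|>1/\tau$, obtaining $O(R\tau^{-1}\log(2\tau)\|w\|_\infty)$.

Rescaling (14), and using the trivial bound when $t\lambda_I^a<1$, we find on $J_T$

$$\sup_x\Big|\int e^{i(xk-t\omega)}\varphi_If\,dk\Big|\lesssim\lambda_I^{\kappa}\,(T+\lambda_I^{-a})^{-1/2}\min\left(\|f\|_X,\ \lambda_I^{-\delta}\|f\|_Z\right).\tag{15}$$

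### Terms and their sizes

Iterating (12) produces binary trees with leaves $k_1,\dots,k_d$. Each edge $e$ carries the sum $k_e$ of the leaves below it, and the root carries $k_0$. A *box* confines every $k_e$, modulo $2\pi$, to one of the intervals $I$, of scale $\lambda_e$. Let $\mu$ and $\Lambda$ be the smallest and largest scales of the box. For a given tree and dyadic $\mu$, the number of boxes is bounded by a power of $2+|\log\mu|$. Any positive power of $\mu$ is therefore summable over boxes.

Give $\mathbb R^d$ the norm $\|z\|=\max_e|k_e(z)|/\lambda_e$, with ordinary absolute values. A box has boundedly many components, each of bounded diameter in this norm. We write $m\in S(A)$ if $m$ and its derivatives along unit vectors, up to a fixed large order, are $O(A)$.

A *term* of degree $d$ and *size* $N$ is an operator

$$M(f_1,\dots,f_d)(k_0)=\int e^{it\Phi}\,m\prod_jf_j^{\iota_j}(k_j)\,dk_1\cdots dk_{d-1},\qquad\Phi=\omega(k_0)-\sum_j\iota_j\omega(k_j),$$

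where $m$ is supported in a box and belongs to $S(A)$ with $A=N(\mu/\Lambda)^\nu$. Sizes multiply when one term is substituted into another, because the two boxes share an edge.

Let $p_0\equiv k_0$ and $p_j\equiv\iota_jk_j$ be representatives in $(0,2\pi)$, and put $v_j=\omega'(p_j)$. Differentiating with respect to the leaf $k_j$ gives $\partial_j\Phi=v_0-v_j$. If $\lambda_j\sim\lambda_l\sim\lambda$ and $p_j-p_l\in S(\lambda')$ with $\lambda'\ll\lambda$, the mean value formula and (9), (10) give

$$\omega(p_j)-\omega(p_l)\in S(\lambda'\lambda^{a-1}),\qquad v_j-v_l\in S(\lambda'\lambda^{a-2}),\qquad|v_j-v_l|\sim|p_j-p_l|\lambda^{a-2}.\tag{16}$$

Set $K_j=(\lambda_j/\lambda_0)^{1-a}$ for a leaf, and $K_e=K:=(\Lambda/\lambda_0)^{1-a}$ for the other edges. Note that $K\sim\max_jK_j$.

By John's ellipsoid theorem, a linear change of variables makes our norm uniformly equivalent to the Euclidean one. Such a change preserves the $L^1$ norm of the Fourier transform of $m$, which is therefore $O(A)$. Thus $e^{-it\omega}M$ is, in physical space, a superposition with total weight $O(A)$ of products of translates of the waves in (15).

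Put the $j$-th wave in $L^2$ and the others in $L^\infty$. Rescaling produces the factor $K_j^{-1/2}(\lambda_j/\lambda_0)^\kappa$, and $(\mu/\Lambda)^{\nu-\kappa}\Lambda^{\kappa-\delta}\lesssim\mu^{2c}$. For every leaf $j$, the rescaled output therefore obeys

$$\|\tilde M\|_2\lesssim\mathcal A_j\|\tilde f_j\|_2,\qquad\mathcal A_j=N\mu^{2c}K_j^{-1/2}\prod_{l\ne j}(T+\lambda_l^{-a})^{-1/2}\|f_l\|_Z.\tag{17}$$

### Two bounds in $X$

If a vector field $V$ satisfies $Vk_0=\lambda_0$, integration by parts against a test function of $k_0$ gives

$$\lambda_0\partial_{k_0}M=\int e^{it\Phi}\left[itm\,V\Phi+\operatorname{div}(mV)+mV\right]\prod_jf_j^{\iota_j}.\tag{18}$$

Descend from the root, always following the child of larger scale. This path ends at a leaf $j$, and all its edges have $\lambda_e\gtrsim\lambda_0$. The field $V=\lambda_0\partial_j$ then has bounded norm, and $V\Phi\in S(\lambda_0^a)$. By (17) and (18), $\|\tilde M\|_{H^1}\lesssim(1+T\lambda_0^a)\mathcal A_j\|\tilde f_j\|_{H^1}$. Interpolating with (17), *every* term satisfies, for this $j$,

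$$\|M\|_X\lesssim N\mu^{c}\,(1+T\lambda_0^a)^b\prod_{l\ne j}(T+\lambda_l^{-a})^{-1/2}\prod_l\|f_l\|_X.\tag{19}$$

We call a term *transportable* if near its support there is a field $V$ with

$$Vk_0=\lambda_0,\qquad V\Phi=0,\qquad m\,Vk_e\in S(AK_e\lambda_e)\ \text{ for every edge }e.\tag{20}$$

Such a field replaces the missing scaling symmetry, and it gives

$$\|M\|_X\lesssim N\mu^c\,T^{-(d-1)/2}\sum_j\|f_j\|_X\prod_{l\ne j}\|f_l\|_Z.\tag{21}$$

To prove (21), fix $R>0$ and let $\tilde M_R$ be the output when each $\tilde f_j$ is replaced by $\tilde f_j^{R/K_j}$. Mollification is bounded in $L^\infty$ and in $H^b$. Telescoping with (17) gives

$$\|\tilde M-\tilde M_R\|_2\lesssim\sum_j\mathcal A_j\,\mathcal K(R/K_j,\tilde f_j).$$

Next apply (17) to (18). When $V$ hits an input, put that input in $L^2$. For the symbol $\operatorname{div}(mV)\in S(AK)$, and for $\tilde M_R$ itself, put the largest leaf in $L^2$. This yields $\|\tilde M_R\|_{H^1}\lesssim\sum_j\mathcal A_jK_j\|\tilde f_j^{R/K_j}\|_{H^1}$, and hence

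$$\mathcal K(R,\tilde M)\lesssim\sum_j\mathcal A_j\,\mathcal K(R/K_j,\tilde f_j).\tag{22}$$

By (13), $\|\tilde M\|_{H^b}\lesssim\sum_j\mathcal A_jK_j^b\|\tilde f_j\|_{H^b}$. Since $K_j^{b-1/2}\lesssim\mu^{-\delta}$, (21) follows.

### Integration in time

For a path $h$ on a subinterval of $J_T$, define

$$[h]_X=\sup_{t\ne t'}\left(\frac T{|t-t'|}\right)^{1/2}\|h(t)-h(t')\|_X,\qquad|||h|||_X=\sup_t\|h\|_X+[h]_X,$$

and likewise for $Y$ and $Z$. Suppose that a time-dependent bilinear map $\Pi$ obeys, for some $L>0$,

$$\|\Pi(f_1,f_2)\|_X+L^{-1}\|\dot\Pi(f_1,f_2)\|_X\le A\,(TL)^{-1/2}\left(\|f_1\|_X\|f_2\|_Z+\|f_1\|_Z\|f_2\|_X\right).$$

Then, uniformly in $L$,

$$\Big[\int^t\dot\Pi(h,h)\Big]_X\lesssim A\,|||h|||_X\,|||h|||_Z.\tag{23}$$

On an interval of length $\ell\le1/L$, the direct bound gives the factor $\ell(L/T)^{1/2}\le(\ell/T)^{1/2}$. If $\ell>1/L$, replace $h$ by its piecewise linear interpolant with mesh $\sim1/L$. In either norm, the error is $\lesssim(TL)^{-1/2}[h]$ and the derivative of the interpolant is $\lesssim L(TL)^{-1/2}[h]$. Now integrate by parts. The boundary terms give the factor $(TL)^{-1/2}\le(\ell/T)^{1/2}$, and all other contributions give $\ell/T$. This proves (23). The argument applies equally with the output in $Y$ and both inputs in $X$.

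## IV. Normal form for the dynamics

For leaves $l$ and $j\ne j'$ we shall use the fields

$$V(l;j,j')=\lambda_0\partial_l-\chi\,(\partial_{j'}-\partial_j),\qquad\chi=\lambda_0\frac{v_0-v_l}{v_j-v_{j'}}.\tag{24}$$

They satisfy the first two conditions in (20) identically. A term is *transversal* if it is transportable by such a field and $|v_j-v_{j'}|\gtrsim\mu$ on its support.

### Quadratic terms

Each box of $Q$ has size $\mu^{a/2}$. This amounts to $\Theta\in S(\mu^\theta\Lambda^{2a-\theta})$, where $\theta=a+\nu<\min(1,2a)$, and it is clear if $\mu\gtrsim1$.

For small $\mu$, choose real representatives $k_0=k_1+k_2$ in $[-3\pi/2,3\pi/2]$. Subtracting $\varrho'(\Lambda)k$ from $\varrho$ does not change $\Theta$. By (9) and oddness, the $j$-th derivative of what remains is $O(\Lambda^{2a-\theta}|k|^{\theta-j})$ for all $j\ge0$ and $|k|\lesssim\Lambda$. This settles the contribution of the smallest wave number, and that of the other two if $\mu\sim\Lambda$. If $\mu\ll\Lambda$, those two combine by the mean value formula into an element of $S(\mu\Lambda^{2a-1})$, which is smaller.

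By (19), $Q$ is bounded on $X$ and continuous in $t$, so (12) is locally well posed in $X$. The corresponding $\hat u$ is integrable, so $u$ is the unique bounded solution of (2).

Let $Q_1$ collect the boxes in which $\mu/\Lambda$ is below a small fixed constant and the two large wave numbers enter $\Phi$ with opposite signs. By (11) and (16), these have $\Phi\in S(\mu^a)$ and $|\Phi|\sim\mu^a$. They are transversal by $V(2;2,1)$:

- If the small wave number is a leaf, say $k_1$, then $|v_1-v_2|\sim\mu^{a-1}$ and $v_0-v_2\in S(\mu\Lambda^{a-2})$. Hence $\chi\in S(K_1\lambda_1)$.
- If it is $k_0$, then $|v_1-v_2|\sim\mu\Lambda^{a-2}$ and $v_0-v_2\in S(\mu^{a-1})$. Hence $\chi\in S(K\Lambda)$.

The same field serves for the time primitive $\Pi$, which has symbol $q/(i\Phi)$ and size $\mu^{-a/2}$. Using (21) and (23) with $L=\mu^a$, and summing over boxes, we get

$$\Big[\int^tQ_1(h,h)\Big]_X\lesssim|||h|||_X\,|||h|||_Z.\tag{25}$$

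On all remaining boxes, (11) gives $|\Phi|\sim\Lambda^a$. Thus $Q=Q_1+\dot B$, where $B$ has symbol $q/(i\Phi)$ on these boxes and size $\mu^{a/2}\Lambda^{-a}$. Put $f_B=B(f,f)$ and $g=f-f_B$. Then

$$\partial_tg=Q_1(g,g)+\mathcal C(f,f,f)-Q_1(f_B,f_B),\qquad\mathcal C(f,f,f)=2Q_1(B(f,f),f)-2B(Q(f,f),f).\tag{26}$$

In what follows a subscript on $\mu$ or $\Lambda$ refers to one factor of a composite term. Every box of $\mathcal C$ has size $(\mu_Q\mu_B)^{a/2}\Lambda_B^{-a}\lesssim1$, since its two factors share an edge.

### Cubic terms

Label the leaves so that the inner edge carries $\eta=k_1+k_2$. Call a piece of $\mathcal C$ *removable* if $\Phi\ne0$ on its support and $m/\Phi$ has size $\Lambda^{-a}$. We claim that each box splits, by a partition of unity in $S(1)$, into boundedly many pieces that are removable, transversal with size $1$, or *diagonal* in the sense defined below.

It suffices to show that one alternative holds, with uniform constants, on a ball of uniform radius around every point. If this failed, there would be a sequence of boxes and points along which the radii or the constants degenerate. We may therefore take any such sequence, pass to a subsequence on which all relevant ratios converge in $[0,\infty]$, and show that an alternative holds uniformly along it. The symbols $o(\cdot)$ and $\ll$ refer to this subsequence.

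If $|\Phi|\gtrsim\Lambda^a$, the piece is removable. Assume then that $\Phi=o(\Lambda^a)$, and call a wave number *large* if its scale is $\sim\Lambda$. At least two of $k_0,\dots,k_3$ are large, and (11) excludes exactly three. If exactly two are large, they enter $\Phi$ with opposite signs. Three cases remain.

*Case 1: only $k_0$ and one leaf $k_j$ are large.* Let $k_{j'}$ be the larger of the other two leaves, and use $V(j;j,j')$. We have $|v_j-v_{j'}|\sim\lambda_{j'}^{a-1}$ and $p_0-p_j\in S(\lambda_{j'})$, so (16) gives $\chi\in S(K_{j'}\lambda_{j'})$. If $j\ne3$, then $\eta$ is large and its condition in (20) is automatic. If $j=3$, then $p_0-p_j\in S(\lambda_\eta)$, so $V\eta=-\chi\in S(\lambda_\eta)$. The piece is transversal.

*Case 2: only two leaves $k_j,k_{j'}$ are large.* Let $k_l$ be the third leaf and $\zeta=k_j+k_{j'}=k_0-k_l$. Either $l=3$ and $\eta=\zeta$, or $\eta$ is large.

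If $|\zeta|\gtrsim\lambda_0$, then $|\zeta|\sim\max(\lambda_0,\lambda_l)$ and $|v_j-v_{j'}|\sim|\zeta|\Lambda^{a-2}$. The field $V(j;j,j')$ has $\chi\in S(K\Lambda)$ and $V\zeta=\lambda_0$, so the piece is transversal.

If $|\zeta|\ll\lambda_0$, then $\lambda_l\sim\lambda_0$ and $|v_j-v_l|\sim\lambda_0^{a-1}$. The field $V(l;j,l)$ has $\chi\in S(\lambda_0)$, which suffices if $l\ne3$. If $l=3$ and $\iota_3=+$, then (16) improves this to $\chi\in S(\lambda_\eta)$, which again suffices.

If $l=3$ and $\iota_3=-$, the vertex at the root belongs to $B$. The piece then has the smaller size $(\lambda_\eta/\lambda_0)^a$, while $\Phi\in S(\lambda_0^a)$ and $|\Phi|\sim\lambda_0^a$. For $\lambda_\eta/\lambda_0\le\lambda_0/\Lambda$ it is removable. Otherwise $(\lambda_\eta/\lambda_0)^a\lambda_0\le K\lambda_\eta$, so (20) holds with size $1$ and the piece is transversal.

*Case 3: all four are large.* Suppose first that $\lambda_\eta\ll\Lambda$. Then

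$$\Phi=(1-\iota_3)\,\omega(k_0)-(\iota_1+\iota_2)\,\omega(k_1)+o(\Lambda^a),$$

which leaves two sign patterns. Consider $V(3;1,2)$, which has $V\eta=0$. For $\iota_3=+$ and $\iota_1=-\iota_2$, (16) gives $\chi\in S(\Lambda)$, and the piece is transversal. For the signs $(+,+,-)$ the same holds if $|v_1-v_2|\gtrsim\Lambda^{a-1}$. If not, (10) gives $p_1-p_2=o(\Lambda)$, and the smallness of $\eta$ forces $p_1,p_2\to\pi$. Since $\Phi\to0$, also $p_0,p_3\to\pi$. We call this the *zone-edge* configuration.

Suppose next that $\lambda_\eta\sim\Lambda$. If two leaves have $|v_j-v_{j'}|\gtrsim\Lambda^{a-1}$, the piece is transversal by $V(j;j,j')$. If not, $p_1,p_2,p_3$ agree up to $o(\Lambda)$, and (11) forces $\iota_1+\iota_2+\iota_3=1$. Since $\eta$ is large, the signs are again $(+,+,-)$.

In the two situations left over, the signs are $(+,+,-)$ and all four $p_j$ are close. These are the diagonal pieces, and the claim is proved.

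### Diagonal pieces

Put $x=p_1-p_3$ and $y=p_2-p_3$. Then

$$\Phi=xy\,U,\qquad U=\int_0^1\!\!\int_0^1\omega''(p_3+zx+z'y)\,dz\,dz',\qquad|U|\sim\Lambda^{a-2}.$$

In the coordinates $(p_0,x,y)$, the field

$$V=\lambda_0\Big(\partial_{p_0}-\frac{x\,\partial_{p_0}U}{U+x\,\partial_xU}\,\partial_x\Big)$$

annihilates $\Phi$ and has coefficients in $S(\Lambda)$. If $\lambda_\eta\sim\Lambda$, the piece is therefore transportable.

At the zone edge we have $\Lambda\sim1$ and $\mu=\lambda_\eta$, and only $\operatorname{div}(mV)\in S(\mu^{\nu-1})$. Nevertheless (21) holds. The convolution of the first two waves has phase $\omega(k_1)+\omega(\eta-k_1)$, whose second derivative in $k_1$ is bounded away from zero. By (14) and the product rule

$$\|w_1w_2\|_{H^b}\lesssim\|w_1\|_\infty\|w_2\|_{H^b}+\|w_1\|_{H^b}\|w_2\|_\infty,$$

this convolution is $O(T^{-1/2}\|f_1\|_Z\|f_2\|_Z)$, uniformly under spatial translations of the waves. Its $L^2$ norm on $|\eta|\sim\mu$ has an extra factor $\mu^{1/2}$. Keep a cutoff in $\eta$ when expanding the symbol, and put the third wave in $L^\infty$. Any symbol in $S(A)$ on this box then gives $\|\tilde M\|_2\lesssim A\mu^{1/2}T^{-1}\prod\|f_j\|_Z$.

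Apply this bound to $\tilde M$ when $R\le1/\mu$, and to the divergence term when $R>1/\mu$. The right side of (22) acquires the additional term $\mu^{\nu+1/2}\min(1,(R\mu)^{-1})\,T^{-1}\prod\|f_j\|_Z$. By (13) it contributes $\mu^{\nu-\delta}T^{-1}\prod\|f_j\|_Z$ to the norm, in agreement with (21).

We can now write $\mathcal C=\mathcal C_1+\dot D$. Here $\mathcal C_1$ collects the transversal and diagonal pieces, which obey (21) with $N=1$. The operator $D$ has symbols $m/(i\Phi)$ on the removable pieces, of size $\Lambda^{-a}$.

### The resonant contribution

For a transversal piece of degree $2$ or $3$ there is a gain in the norm $Y$. For some $\delta_2>0$,

$$\|M\|_Y\lesssim N\mu^{c/2}\,T^{-(d-1)/2-\delta_2}\prod_j\|f_j\|_X.\tag{27}$$

The same bound holds for a diagonal piece after subtracting

$$\frac{2\pi\,m|_{x=y=0}}{(1+t)\,|\omega''(k_0)|}\,f_1f_2\overline{f_3}\,(k_0).\tag{28}$$

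To prove this, normalize $N=\|f_j\|_X=1$ and mollify the inputs with $R=T^{1/10}$. By (17) and (21), the output changes by $O(\mu^{-C}T^{-(d-1)/2})$ in $H^b$, and by $R^{-b}$ times this in $L^2$. Since $\|w\|_\infty\lesssim\|w\|_2^{\delta/b}\|w\|_{H^b}^{1/(2b)}$, it changes by $R^{-\delta}$ times this in $L^\infty$. So does (28).

For the mollified inputs, two integrations by parts along $\partial_{j'}-\partial_j$ bound a transversal piece by $\mu^{-C}R^2T^{-2}$. For a diagonal piece, the only critical point is $x=y=0$, where the Hessian has signature zero and determinant $-\omega''(k_0)^2$. Stationary phase [21], whose remainder involves four derivatives of the amplitude, gives (28) with error $O(\mu^{-C}R^4T^{-2})$.

The quantity to be estimated is thus $O(\mu^{-C}T^{-(d-1)/2-\delta/10})$. It is also $O(\mu^cT^{-(d-1)/2})$, by (21) and by inspection of (28). A weighted geometric mean of the two bounds gives (27).

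Removable and transversal pieces vanish at the points $x=y=0$ with signs $(+,+,-)$, so the symbols in (28) add up to the full symbol of $\mathcal C$. At these points only $-2B(Q(f,f),f)$ contributes. Summing over the sign $\iota$ of the inner wave, and using $q(2k,-k)=-q(k,k)$, we find the value

$$-2\sum_{\iota=\pm}\frac{\iota\,q(2k,-k)\,q(k,k)}{i\,[2\omega(k)-\iota\,\omega(2k)]}=-\frac{4i\,\omega(2k)\,q(k,k)^2}{4\omega(k)^2-\omega(2k)^2}.$$

With all inputs equal to $h$, the terms (28) therefore sum to $-i(1+t)^{-1}\Omega|h|^2h$. The coefficient $\Omega$ is the one in (4). It is real, and $\Omega\lesssim|k|^{2-a}$.

The logarithmic phase is really present when $\gamma\ne0$. From $\Gamma(s)\varrho(k)=\int_0^\infty y^{s-1}\sin k\,(\cosh y-\cos k)^{-1}dy$ we get

$$\Theta(k,k)=-\frac{2\sin k}{\Gamma(s)}\int_0^\infty\frac{(1-\cos k)\cosh y+\sin^2k}{(\cosh y-\cos k)(\cosh y-\cos2k)}\,y^{s-1}dy,$$

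so $\Omega(k)>0$ for $0<|k|<\pi$.

### The remainder

Put $f_D=D(f,f,f)$ and $h=g-f_D$. Then

$$\partial_th=Q_1(h,h)+\mathcal C_1(h,h,h)+\mathcal R,\tag{29}$$

$$\mathcal R=-Q_1(f_B,f_B)+Q_1(f_D,g+h)+\left[\mathcal C_1(f,f,f)-\mathcal C_1(h,h,h)\right]-D'(f)\,Q(f,f).$$

Here $D'(f)$ is the differential of $f\mapsto D(f,f,f)$. By (19), the individual boxes have operator norms on $X$

$$\|B\|\lesssim\mu^cT^\delta,\qquad\|D\|\lesssim\mu^cT^\delta(1+T\Lambda^a)^{-1/2}.\tag{30}$$

Assume that $\|f\|_X\le\varepsilon_1T^{2\delta}$, with $\varepsilon_1\le1$. Expanding $g$ and $h$ writes $\mathcal R$ as a sum of terms $M(f,\dots,f)$ of degrees $4$ to $9$. We claim that each obeys, for $t,t'\in J_T$,

$$\|M\|_X\lesssim\varepsilon_1^4\,\mu^cT^{-1+C\delta},\qquad\Big\|\int_t^{t'}M\Big\|_X\lesssim\varepsilon_1^4\,\mu^{-C}T^{-1/2+C\delta}.\tag{31}$$

The first bound is checked for the four parts of $\mathcal R$ in turn.

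- $Q_1(f_B,f_B)$ has size $\lesssim\Lambda^{-a/2}$, because each $B$ has size at most $\Lambda_B^{-a/2}$ and $\mu_Q$ is bounded by both values of $\Lambda_B$. Use (19).
- For $Q_1(f_D,g+h)$, compose (21) with (30) and use $\mu_Q\lesssim\Lambda_D$.
- For the difference of cubic terms, compose (21) with (30).
- $D'(f)Q(f,f)$ has size $\lesssim\Lambda_D^{-a/2}$. In (19) we have $\lambda_0\le\Lambda_D$, and at least one leaf $l\ne j$ has $\lambda_l\le\Lambda_D$. This gives $\mu^c(1+T\Lambda_D^a)^\delta\,T^{-1}\|f\|_X^4$.

The second bound follows directly from (19) when $d\ge5$. For $d=4$, split the symbol smoothly according to whether all $|p_j-p_{j'}|$ are below a small multiple of $\mu$. This costs a power of $\mu$.

Where some difference is $\gtrsim\mu$, (10) gives $|v_j-v_{j'}|\gtrsim\mu$. The term is then transportable with size $\mu^{-C}$, and (21) applies.

Where all differences are small, $\sum\iota_j\ne0$ because $|k_0|\gtrsim\mu$. Hence $|\sum\iota_j|\ge2$, and (11) gives $|\Phi|\gtrsim\mu^a$. Integrate by parts in time and use $\partial_tf=Q(f,f)$. By (19), the boundary terms and the time integrals of the resulting quintic terms are $O(\varepsilon_1^4\mu^{-C}T^{-1/2+C\delta})$. This proves (31).

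We now use the following observation, which will serve again below.

(∗) If quantities indexed by boxes are bounded both by $\mu^cT^{C\delta}$ and by $\mu^{-C}T^{-1/4+C\delta}$, their sum is $O(T^{-c'})$ for some $c'>0$, provided $\delta$ is small.

It follows by taking a geometric mean with a small weight on the second bound. Applied to (31), with weight at most $1/2$, it retains the factor $(|t-t'|/T)^{1/2}$ from the first bound. Therefore

$$\Big[\int^t\mathcal R\Big]_X\lesssim\varepsilon_1^4\,T^{-c'}.\tag{32}$$

## V. Solutions of the lattice equation

### Global existence

Take $\delta\le c'$ and $\delta_1=\min(\delta,\delta_2)/4$. Let $\varepsilon_1=C_1\varepsilon$, with $C_1$ large and $\varepsilon$ so small that $\varepsilon_1^2\le\varepsilon$. Suppose that on every $J_T\cap[0,t_*]$

$$|||h|||_Y\le\varepsilon_1,\qquad|||h|||_X\le\varepsilon_1T^{\delta_1},\qquad\|f\|_X\le\varepsilon_1T^{2\delta}.\tag{33}$$

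Since $h$ is $C^1$ in $X$, these quantities are continuous in $t_*$, and (33) holds for small $t_*$. We shall recover (33) with $\varepsilon_1$ replaced by $C\varepsilon$, where $C$ does not depend on $C_1$.

By (33), $|||h|||_Z\lesssim\varepsilon_1$. Applying (21), (25) and (32) to (29) gives $[h]_X\lesssim\varepsilon_1|||h|||_X+\varepsilon_1^4T^{-c'}$. Hence

$$|||h|||_X\le(1+C\varepsilon_1)\,\|h(T-1)\|_X+C\varepsilon_1^4T^{-c'}.$$

Induction over dyadic $T$ yields $|||h|||_X\lesssim\varepsilon T^{C\varepsilon_1}\le\varepsilon T^{\delta_1}$.

In the norm $Y$, use (27) and (23) for $Q_1$, and (27), (28) for $\mathcal C_1$. Together with (32), this gives

$$\partial_th=-\frac{i\,\Omega|h|^2}{1+t}\,h+\partial_tE,\qquad[E]_Y\lesssim\varepsilon_1^2\,T^{-\delta_1}.$$

Since $\Omega|h|^2\lesssim\varepsilon_1^2$, we get $[h]_Y\lesssim\varepsilon_1^2$. Introduce the real phase $\vartheta=\int_0^t\Omega|h|^2(1+t')^{-1}dt'$, so that $\partial_t(e^{i\vartheta}h)=e^{i\vartheta}\partial_tE$. The variation of $\vartheta$ on $J_T$ is bounded uniformly in $k$, so an integration by parts gives

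$$\big\|(e^{i\vartheta}h)(t)-(e^{i\vartheta}h)(t')\big\|_Y\lesssim\varepsilon_1^2\,T^{-\delta_1}\qquad(t,t'\in J_T).\tag{34}$$

Summing over $T$ shows that $|||h|||_Y\lesssim\varepsilon$.

It remains to return to $f$. By (30) and (∗), $\|f_D\|_X\lesssim\varepsilon_1^3T^{-c'}$. Thus $\|g\|_X\lesssim\varepsilon T^{\delta_1}$ and $\|g\|_Z\lesssim\varepsilon$. Write

$$f_B=B(g,g)+2B(f_B,f)-B(f_B,f_B).$$

The first term is $O(\varepsilon^2T^{\delta+2\delta_1})$ in $X$. The other two are $O(\varepsilon_1^3T^{-c'})$ by (∗), whose two hypotheses come from (30) and (19). Hence $\|f\|_X\lesssim\varepsilon T^{2\delta}$. This improves all three bounds, so the solution is global and (33) holds for all $t\ge0$. Negative times follow by time reversal.

### Modified scattering

By (34), $e^{i\vartheta}h$ converges in $Y$, at the rate $t^{-\delta_1}$, to a limit $h_\infty=f(0)+O_Y(\varepsilon^2)$. It follows that, uniformly in $k$,

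$$\vartheta=\Omega|h_\infty|^2\log t+\vartheta_\infty+O(\varepsilon^2t^{-\delta_1}),\qquad\vartheta_\infty=O(\varepsilon^2).$$

With $F=e^{-i\vartheta_\infty}h_\infty$, this is (6) for $h$. We have already bounded $f_D$, so it remains to show that $\|f_B\|_Y\lesssim\varepsilon^2T^{-c'}$.

At fixed $k_0$, (10) gives $|\partial_{k_1}^2\Phi|\gtrsim1$ if $\iota_1=\iota_2$, and $|\partial_{k_1}\Phi|\gtrsim|k_0|\gtrsim\mu$ otherwise. Mollify the inputs with $R=T^{1/2}$. Up to the factor $\mu^{-C}\|f\|_X^2$, the error is $R^{-1/2}$ by the Cauchy-Schwarz inequality. The mollified integral is $T^{-1/2}R^{1/2}$, by van der Corput's lemma or one integration by parts. Both equal $T^{-1/4}$, and (∗) with (30) completes the proof of *ii)*.

### Delocalization

By (15), the part of $g$ at scale $\lambda$ contributes to $\sup_n|u_n|$ at most

$$C\varepsilon\,\lambda^{\kappa-\delta}(1+T\lambda^a)^{-1/2}.\tag{35}$$

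For a box of $f_B$, put both waves in $L^\infty$. Its contribution is at most

$$C\varepsilon^2\,T^{4\delta}(\mu/\Lambda)^\nu\Lambda^{2\kappa}(1+T\Lambda^a)^{-1},\tag{36}$$

and these contributions sum to $O(\varepsilon^2T^{5\delta-\min(1,2\kappa/a)})$.

For velocities and strains, (35) and (36) gain the factors $\lambda^a$ and $\Lambda^a$. Both sums are then $O(\varepsilon T^{-1/2})$.

If $s<7/3$, that is $a<2/3$, we can take $\kappa-\delta>a/2$, and the same rate holds for $u$. If $a=2/3$, the sum of (35) is $O(\varepsilon T^{-(\kappa-\delta)/a})$, with an exponent as close to $1/2$ as we wish. For $a>2/3$ the bound on $u$ in (5) will follow from (8).

### The self-similar pulse

We first show that, for a small $\sigma>0$ that stays fixed as $\kappa$ approaches its upper bound,

$$\|\varphi_If(t)\|_2\lesssim\varepsilon\,\lambda_I^\sigma\,(1+t)^{C\delta}.\tag{37}$$

For $a>1/3$ we can take $\kappa\ge(1-a)/2+\sigma$, and (37) is contained in (33).

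For $a\le1/3$ we use energy conservation. Since $\sup_n|u_n|\lesssim\varepsilon$, the quadratic part of (1) dominates the cubic one, so $\|\omega^{1/2}f\|_2\lesssim\varepsilon$. Let $\mathcal B$ have symbol $q/(i\Phi)$ on *all* boxes. It has size $\mu^{-a/2}$, and

$$f(t)=f(0)+\mathcal B(f,f)\Big|_0^t-2\int_0^t\mathcal B(Q(f,f),f)\,dt'.$$

With $\rho=(\mu/\Lambda)^{\nu-a/2}$, the quadratic symbols here lie in $S(\Lambda^{-a/2}\rho)$ and the cubic ones in $S(\rho)$. Put the largest leaf in $L^2$, where its norm is $O(\varepsilon\Lambda^{-a/2})$, and use (15) for the others. The two kinds of term are bounded in $L^2$ by $\varepsilon^2\mu^{\kappa-a/2}T^{2\delta}$ and $\varepsilon^3\mu^{\kappa-a/2}T^{-1+4\delta}$. Also $\|\varphi_If(0)\|_2\lesssim\varepsilon\lambda_I^{(1-a)/2}$. Taking $\kappa\ge a/2+2\sigma$ proves (37).

Decrease $\sigma$ so that $2\sigma<\min(a,1-a,r-\frac12)$. By (37), $\|u_{\cdot+\ell}-u\|_{\ell^2}\lesssim\varepsilon\,\ell^{a/2-\sigma}(1+t)^{C\delta}$. Then (2) gives

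$$|\hat{\mathcal N}(t,k)|\lesssim\sum_\ell\ell^{-1-2a}\min(1,\ell|k|)\,\|u_{\cdot+\ell}-u\|_{\ell^2}^2\lesssim\varepsilon^2|k|^{a+2\sigma}(1+t)^{C\delta}.$$

The data satisfy $|\partial_t\hat u(0,k)-P|\lesssim\varepsilon|k|^\sigma$. Duhamel's formula and (9) therefore yield

$$\left|\frac{\hat u(t,k)}t-P\,\frac{\sin(c_st|k|^a)}{c_st|k|^a}\right|\lesssim\varepsilon\left(t^{-1}+|k|^\sigma+t|k|^{2-a}+t^{1+C\delta}|k|^{a+2\sigma}\right).$$

This remains true for all real $k$ if $|k|$ is read as the ordinary absolute value. At $k=\xi t^{-1/a}$, and for small $\delta$, the right side is $O(\varepsilon t^{-\sigma}(1+\xi^2))$. This is (7).

Now let $a>2/3$. By van der Corput's lemma, the dyadic block $|\xi|\sim\Xi\ge1$ of $G$ is $O(\Xi^{1-3a/2})$ uniformly. Hence $G$ is bounded and continuous.

Split the Fourier integral of the difference in (8) smoothly at $|\xi|\sim\Xi=t^{\sigma/4}$. The low part is $O(\varepsilon t^{-\sigma}\Xi^3)=O(\varepsilon t^{-\sigma/4})$. The high part of $PG$ is $O(\varepsilon\Xi^{1-3a/2})$. By (35) and (36), the high part of $t^{1/a-1}u$ is at most

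$$C\varepsilon\left(t^{(1-a-\kappa+\delta)/a}\,\Xi^{1-3a/2}+t^{5\delta+(1-a-2\kappa)/a}\right).$$

Both powers of $t$ are negative when $\kappa$ is close enough to $1-a$ and $\delta$ is small. This proves (8) and completes the proof of the Theorem. ∎

### Small energy is not enough

For $s>2$ and $\gamma\ne0$, the hypothesis cannot be replaced by smallness of the harmonic energy. Take $\dot u(0)=0$ and $u_n(0)=A\phi(n/L)$, where $\phi$ is a triangular bump. As $L\to\infty$, the two potential sums in (1) equal $A^jL^{2-s}(I_j+o(1))$ for $j=2,3$, with

$$I_j=\iint_{y<x}\frac{(\phi(x)-\phi(y))^j}{(x-y)^s}\,dx\,dy.$$

As the rising side of $\phi$ steepens, $I_3\to+\infty$. Fix $\phi$ with $I_3>0$, and then $A$ with $-\gamma A$ large. For large $L$ we have $\mathcal H<0$, while the harmonic energy $\mathcal H_2$ tends to zero.

The concavity argument of Levine [22], used for the nearest-neighbour chain in [12], now applies. The quantity $\mathcal M=\sum u_n^2$ obeys $\ddot{\mathcal M}=5\sum\dot u_n^2+2\mathcal H_2-6\mathcal H>0$, so $\mathcal M\ddot{\mathcal M}\ge\frac54\dot{\mathcal M}^2$. Thus $\mathcal M^{-1/4}$ is concave and strictly decreasing, and the solution blows up in finite time.

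## VI. Conclusions

We have shown that, for every $1<s<3$, all small localized excitations of the long-range $\alpha$-FPU lattice delocalize, and we have found their asymptotic form. In particular, the lattice has no nontrivial breathers or solitary waves in this class. For small data, this establishes on the lattice the general delocalization suggested in [5].

The pulse that emerges differs from the one proposed there. Since $\hat G(0)=1$, a pulse or an anti-pulse is selected by the sign of the momentum $P$, and nothing changes at $s=2$. Its width $t^{2/(s-1)}$ grows faster than linearly for all $s<3$. The decay estimate for the displacement changes at $s=7/3$, above which a pulse with $P\ne0$ dominates the radiation.

The fields of [5] have the form $A+A'\tanh[w(|x|^{s-1}-vt)]$. For fixed $w$ and small $A'$, their initial data satisfy our hypothesis once the background $A+A'$ is subtracted. By (5), the lattice solution returns uniformly to $A+A'$, whereas for $v>0$ the formula tends to $A-A'$ at each site. Those fields therefore do not describe the lattice at small amplitude and long times.

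The behaviour of large data, the exact decay rate of the displacement at $s=7/3$, and the long-range $\beta$-FPU model are not settled here.
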